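\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vc}[1]{\mathbf{#1}}

\begin{document}

\title{Personalized Reserve Prices Break the Posted Price Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much of the optimal revenue a second price auction with eager personalized reserves can guarantee when bidders are independent but not identical. The best known guarantees are inherited from sequential posted pricing, and so cannot exceed the Hill--Kertz constant $0.7454\ldots$. Whether the auction has a better guarantee than posted prices was open even for iid bidders. We show that it does: for arbitrary independent distributions, suitable reserves earn at least $3/4$ of the optimal revenue. For regular distributions they earn at least $0.77$. We complement these results with examples in which no reserves earn more than $0.769$ and $4/5+\epsilon$ of the optimum, respectively. This places the general guarantee in an interval of width $0.019$, and shows that regularity strictly improves it.
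\end{abstract}

\section{Introduction}

A seller facing iid regular bidders can do no better than a second price auction with a reserve price~\cite{Mye81}. When the bidders differ, the optimal auction ranks them by virtual value, and the highest bid may lose. Sellers often prefer to keep ranking by bid and to personalize only the reserves. The basic question about this design is how much revenue it gives up.

Hartline and Roughgarden~\cite{HR09} showed that monopoly reserves earn half of the optimal revenue for regular bidders. Reserves can be applied eagerly or lazily~\cite{DRY15}, and Paes Leme, P\'al and Vassilvitskii~\cite{PPV16} proved that for independent bidders the best eager reserves are at least as good as the best lazy ones. They also showed that optimizing eager reserves from bid logs is NP-hard, which led to approximation algorithms~\cite{RW16,DGP19}. Our subject is the quality of the best eager reserves. Let $\rho$ be the worst case ratio, over all independent distributions, between their revenue and the optimal revenue. Let $\rho_{\rm reg}$ be the same ratio for regular distributions.

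{\bf The posted price barrier.} An eager auction earns at least as much as offering its reserves as sequential posted prices~\cite{CHMS10}. This gives $\rho\ge 1-1/e$, which Beyhaghi et al.~\cite{BGPPS21} improved to $0.662$ by a direct analysis of the auction. Later progress came from prophet inequalities: $0.669$~\cite{CSZ21}, $0.7251$~\cite{PT22}, $0.7258$~\cite{BC23}, and recently $0.745$, by a computer-assisted proof of Peng and Tang~\cite{PT26}.

This route cannot go much further. Posted prices guarantee at most $\Gamma=0.7454\ldots$, even for iid bidders~\cite{HK82,Ker86,CFPV19}. Ma and Sivan~\cite{MS19} proved $\rho<0.778$. They asked whether the gap can be narrowed, and whether eager auctions can be separated from posted prices.

\subsection{Our Contributions}

We answer both questions by proving
$$\Gamma\;<\;0.75\;\le\;\rho\;<\;0.769\;<\;0.77\;\le\;\rho_{\rm reg}\;\le\;0.8.$$

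We begin with a way of drawing independent random reserves that is governed by a single convex function (Section~\ref{sec:reserves}). For a suitable function, the eager auction reaches \emph{every} revenue level with at least $3/4$ of the probability that Myerson's auction does (Theorem~\ref{thm:main}). The proof reduces any number of bidders to an inequality in one variable. It uses no prophet inequality and no computer-generated certificate.

We then give the two upper bounds (Examples~\ref{ex:iid} and~\ref{ex:reg}). Finally, a different function and a different analysis give $0.77$ for regular bidders (Theorem~\ref{thm:reg}). We do not determine $\rho$ or $\rho_{\rm reg}$ exactly.

{\bf Earlier ideas.} Deriving independent random reserves from Myerson's auction, and comparing revenues level by level, goes back to Beyhaghi et al.~\cite{BGPPS21}. The shares of Section~\ref{sec:ranks} are the winning-probability profiles of Peng and Tang~\cite{PT26}. Splitting a target distribution into one factor per bidder is in the spirit of their construction and of Harb's Poissonization~\cite{Har25}. Charging misallocation to the revenue of high bidders follows Hartline and Roughgarden~\cite{HR09}. The main new step is Lemma~\ref{lem:main}, which controls the revenue from competition between bidders with low reserves.

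\section{Preliminaries}

One item is sold to $n$ bidders with independent non-negative values of finite mean. Bidders bid their values. For $q\in(0,1]$ let $v_i(q)$ be the highest price that bidder $i$ accepts with probability at least $q$, and set $v_i(0)=\infty$. The function $v_i$ is non-increasing and left-continuous. We write her bid as $b_i=v_i(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$.

Her revenue curve is $R_i(q)=q\,v_i(q)$, with $R_i(0)=0$. Her ironed virtual value $\phi_i(q)$ is the left derivative of the least concave majorant of $R_i$. She is \emph{regular} if $R_i$ is concave. We add a dummy bidder $0$ whose value and virtual value are always $0$.

Order the pairs $(i,q)$ by decreasing $\phi_i(q)$, breaking ties by increasing $i$ and then by increasing $q$. Myerson's auction is:
\begin{enumerate}\itemsep=0in
\item Give the item to the bidder whose pair $(i,U_i)$ comes first.
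\item Charge her $v_i(\theta)$, where $\theta$ is the supremum of the quantiles with which she would have won.
\end{enumerate}
Its revenue $\rev_M$ has the optimal expectation $\opt=\E[\max_i\phi_i(U_i)]$~\cite{Mye81}. The tie-breaking rule keeps $\theta$ out of the interior of any ironed interval.

\subsection{Personalized Reserve Prices}

Given reserves $\vc r$, the eager auction removes each bidder with $b_i<r_i$. The highest remaining bidder wins, and pays the larger of her reserve and the next remaining bid. Its revenue $\rev_E(\vc b;\vc r)$ is at least $\tau>0$ exactly when
\begin{itemize}\itemsep=0in
\item some remaining bidder has a reserve of at least $\tau$, or
\item two remaining bidders bid at least $\tau$.
\end{itemize}
Posted prices benefit only from the first event.

\subsection{Ranks and Shares}\label{sec:ranks}

The \emph{rank} of a pair is the probability that it precedes all pairs in a fresh draw of the bidders. Let $T_i$ be the rank of $(i,U_i)$, and let $F_i(u)=\Pr[T_i\le u]$. The $T_i$ are independent. The first pair of a draw has an atomless distribution, so $\max_iT_i$ is uniform on $[0,1]$ and $\prod_iF_i(u)=u$.

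The functions $\ln F_i$ are non-decreasing and sum to $\ln u$. Hence there are \emph{shares} $\pi_i\ge0$ with
$$F_i(u)=\exp\left(-\int_u^1\frac{\pi_i(t)}{t}\,dt\right),\qquad \sum_i\pi_i=1 .$$
In particular $T_i$ has no atom in $(0,1]$, so $U_i=1-F_i(T_i)$ almost surely when $T_i>0$.

Put $V_i(u)=v_i(1-F_i(u))$, which is non-decreasing and right-continuous. Almost surely, a bidder of positive rank bids $V_i(T_i)$, and Myerson's auction sells to the bidder of highest rank at price $V_i(\max_{j\ne i}T_j)$.

\section{Setting the Reserves}\label{sec:reserves}

Fix a non-decreasing convex function $G:[0,1]\to(0,1]$ with $G(1)=G'(1)=1$. Below $1$, we take $G'$ to be the right derivative. Put $f(u)=uG'(u)/G(u)$. Convexity gives $G'\le1$ and $G(u)\ge u$, so $0\le f\le1$. Define
$$G_i(u)=\exp\left(-\int_u^1\frac{\pi_i(t)f(t)}{t}\,dt\right),\qquad\text{so that}\qquad \prod_iG_i=G,$$
and
\begin{equation}\label{eq:s}
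s_i(u)=f(u)\frac{G_i(u)}{F_i(u)}=G'(u)\prod_{j\ne i}\frac{F_j(u)}{G_j(u)} .
\end{equation}
Each ratio $F_j/G_j$ is non-decreasing and at most $1$. So $s_i$, extended to $0$ by its limit, is a distribution function on $[0,1]$.

{\bf Reserves induced by $G$}:
\begin{itemize}\itemsep=0in
\item Draw independent cutoffs $C_i$ with $\Pr[C_i\le u]=s_i(u)$.
\item Set $r_i=V_i(C_i)$.
\end{itemize}

We say that bidder $i$ \emph{passes} if $T_i>C_i$. A bidder who passes meets her reserve. Since $s_i\,dF_i=dG_i$ on $(0,1]$,
\begin{equation}\label{eq:pass}
\Pr[i\text{ passes and }T_i>u]=1-G_i(u).
\end{equation}
Thus, in every instance, the highest passing rank has distribution function $G$. We take this rank to be $0$ if nobody passes.

\subsection{Example}

\begin{example}
If $n$ bidders have equal shares, then $s_i(u)=f(u)(G(u)/u)^{1/n}$. In a large market, a bidder of rank $u$ therefore passes with probability about $f(u)$. If one bidder has share $1$, then $s_i=G'$. This is why $G$ must be convex.
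\end{example}

\section{Comparing Eager and Optimal Auctions}

We first prove the general guarantee. We then give examples that limit it, and finally turn to regular bidders.

\begin{theorem}\label{thm:main}
For any independent bidders there are independent random reserves $\vc r$ such that, for every $\tau>0$,
$$\Pr[\rev_E(\vc b;\vc r)\ge\tau]\;\ge\;\tfrac34\,\Pr[\rev_M\ge\tau].$$
In particular, some fixed vector $\vc r$ has $\E[\rev_E(\vc b;\vc r)]\ge\frac34\opt$.
\end{theorem}

Let $c=3/4$, $y_1=18/121$ and $y_2=61/121$. We use
$$
f(u)=\begin{cases}
\dfrac{121u}{48+121u}&0\le u\le y_1,\\[2ex]
\dfrac1{121}\left(205-\dfrac{22188}{111+121u}\right)&y_1\le u\le y_2,\\[2ex]
\dfrac{1+3u}{4}&y_2\le u\le1,
\end{cases}
\qquad G(u)=\exp\left(-\int_u^1\frac{f(t)}{t}\,dt\right).
$$
Only the following properties of this choice matter.

\begin{lemma}\label{lem:f}
The functions $f$ and $G$ satisfy:
\begin{enumerate}\itemsep=0in
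\item[(i)] $f$ is concave and continuously differentiable, with $f(0)=0$, $f(1)=1$ and $f'(1)=c$. It is strictly concave where $f'>c$.
\item[(ii)] $uf'(u)\ge f(u)(1-f(u))$ for all $u\in[0,1]$.
\item[(iii)] For all $u\in(0,1]$ and $y\in[0,1]$,
$$G(u)+c(1-u)+\frac{1-u}{u}\bigl(G(u)f(y)-cy\bigr)\le1 .$$
\end{enumerate}
\end{lemma}

Since $G''=G\cdot(uf'-f+f^2)/u^2$, property (ii) says that $G$ is convex. So $G$ induces reserves. Property (iii) is an inequality about a single bidder, and the main lemma extends it to many.

\begin{lemma}\label{lem:main}
Let $\pi_i\ge0$ be finitely many measurable functions with $\sum_i\pi_i\le1$, and let $u_i\in[0,1]$. Put
$$p(u)=\sum_i\pi_i(u)\,\vc 1\{u>u_i\},\qquad Z=\exp\left(-\int_0^1\frac{p(u)f(u)}{u}\,du\right).$$
Put $O_i=\exp\left(\int_{u_i}^1\pi_i(u)\,du/u\right)-1$ if $u_i>0$, and $O_i=0$ if $u_i=0$. Then
$$\Psi:=Z+c\int_0^1p+\sum_iO_i\bigl(Zf(u_i)-cu_i\bigr)\le1 .$$
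\end{lemma}

We derive the theorem before proving the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the reserves induced by $G$. Fix $\tau>0$ and let $u_i=\min\{u:V_i(u)\ge\tau\}$. In the notation of Lemma~\ref{lem:main}, $Z=\prod_iG_i(u_i)$, and $O_i=(1-F_i(u_i))/F_i(u_i)$ when $u_i>0$.

In Myerson's auction, bidder $i$ wins with rank above $u_i$ with probability $\int_{u_i}^1\pi_i$. She then pays at least $\tau$ unless all other ranks are below $u_i$. This exceptional event has probability $O_iu_i$. Hence
$$\Pr[\rev_M\ge\tau]=\int_0^1p-\sum_iO_iu_i .$$

In the eager auction, call $i$ \emph{active} if she passes and $T_i>u_i$. An active bidder meets her reserve and bids at least $\tau$. By~\eqref{eq:pass}, she is inactive with probability $G_i(u_i)$. By~\eqref{eq:s}, she is active with a reserve below $\tau$ with probability
$$\Pr[T_i>u_i>C_i]=O_if(u_i)G_i(u_i).$$
If the revenue is below $\tau$, then either nobody is active, or exactly one bidder is active and her reserve is below $\tau$. By independence,
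$$\Pr[\rev_E<\tau]\le Z\Bigl(1+\sum_iO_if(u_i)\Bigr).$$
Therefore $\Pr[\rev_E<\tau]+c\Pr[\rev_M\ge\tau]\le\Psi\le1$, which is the first claim. The second follows by integrating over $\tau$ and fixing a realization of $\vc r$ that is at least as good as the average.
\end{proof}

\subsection{From Many Bidders to One}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The function $f(u)/u$ is non-increasing. So among all $p:[0,1]\to[0,1]$ with $\int p=1-x$, the quantity $Z$ is largest for the indicator of $[x,1]$, where it equals $G(x)$. Property (iii) with $y=0$, extended to $x=0$ by continuity, gives
\begin{equation}\label{eq:easy}
Z+c\int_0^1p\le1 .
\end{equation}
If $Zf'(0)\le c$, every term $Zf(u_i)-cu_i$ is non-positive and we are done. Assume from now on that $Zf'(0)>c$.

{\bf Raising the thresholds.} Replace each $u_i$ by $\bar u_i=\max(u_i,y)$, and regard $p$, $Z$, $O_i$ and $\Psi$ as functions of $y$. For small $y>0$ the terms with $u_i=0$ are non-negative. Hence $\Psi(0)\le\liminf_{y\downarrow0}\Psi(y)$.

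On $(0,1]$ the function $\Psi$ is locally absolutely continuous. Let $I=\{i:u_i<y\}$, and write $f$, $f'$ and $\pi_i$ for their values at $y$. For almost every $y$,
$$Z'=\frac{Zf}{y}\sum_{i\in I}\pi_i,\qquad \Bigl(\int p\Bigr)'=-\sum_{i\in I}\pi_i,\qquad O_i'=-\frac{(1+O_i)\pi_i}{y}\quad(i\in I).$$
It follows that
\begin{align}
\Psi'&=\sum_{i\in I}\Bigl[\frac{\pi_i}{y}\Bigl(Zf\sum_jO_jf(\bar u_j)-O_i(Zf-cy)\Bigr)+O_i(Zf'-c)\Bigr]\notag\\
&\ge\sum_{i\in I}O_i\Bigl[\frac{\pi_i}{y}\bigl(cy-Z(f-f^2)\bigr)+Zf'-c\Bigr]\notag\\
&\ge\sum_{i\in I}O_i(1-\pi_i)(Zf'-c).\label{eq:raise}
\end{align}
The first inequality keeps only the term $j=i$, and the second uses (ii). So $\Psi$ does not decrease while $Zf'(y)\ge c$. Stop at the first point $\eta>0$ where $Zf'(\eta)=c$. It exists because equality holds at $y=1$.

{\bf Merging the bidders.} By concavity, $\eta$ maximizes $Zf(u)-cu$ over $u$, and the maximum is non-negative. Also $\sum_iO_i\le\prod_i(1+O_i)-1$. Thus $\Psi\le\Psi_1(p,\eta)$, where
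$$\Psi_1(p,y)=Z+c\int_0^1p+O\cdot\bigl(Zf(y)-cy\bigr),\qquad O=\exp\left(\int_0^1\frac{p(u)}{u}\,du\right)-1 .$$
This is the expression $\Psi$ for one bidder with share $p$ and threshold $y$.

{\bf The worst single bidder.} Maximize $\Psi_1$ over all $y\in[0,1]$ and all measurable $p:[0,1]\to[0,1]$ that vanish below $\max(\eta,y)$. With the weak-$*$ topology on $p$, this set is compact and $\Psi_1$ is continuous. Take a maximizer with the largest $y$. We show that its value is at most $1$.

If $p=0$ almost everywhere, the value is $1$. If $y=0$, we use~\eqref{eq:easy}. Otherwise $O>0$, $Z<1$ and $0<y<1$. If $Zf'(y)<c$, lowering $y$ with $p$ fixed increases $\Psi_1$. If $Zf'(y)>c$, then by~\eqref{eq:raise} we can raise $y$ and truncate $p$ without decreasing $\Psi_1$. Both contradict our choice, so $Zf'(y)=c$.

The derivative of $\Psi_1$ in a direction $\delta p$ is $\int\delta p(u)\,m(u)\,du/u$, where
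$$m(u)=cu+(1+O)\bigl(Zf(y)-cy\bigr)-Z\bigl(1+Of(y)\bigr)f(u).$$
So above $\max(\eta,y)$, almost everywhere, $p=1$ where $m>0$ and $p=0$ where $m<0$. The function $m$ is convex, and by (ii),
$$m(y)=OZ\bigl(f(y)-f(y)^2-yf'(y)\bigr)\le0 .$$
Moreover $f'(y)=c/Z>c$, so $m$ is strictly convex near $y$. Hence on $(y,1)$ it is negative up to some point and positive afterwards, where either part may be empty.

Thus $p$ is the indicator of an interval $[x,1]$ with $x>0$. Then $Z=G(x)$ and $O=(1-x)/x$, and (iii) gives $\Psi_1\le1$.
\end{proof}

\subsection{The Single Bidder Inequality}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
On $[0,y_2]$ use the parameter $w=\sqrt{c/f'(u)}$. The first two pieces become
\begin{align*}
121u&=88w-48,& f&=1-\frac{6}{11w},& \tfrac6{11}&\le w\le\tfrac34,\\
121u&=172w-111,& f&=\frac{1}{121}\Bigl(205-\frac{129}{w}\Bigr),& \tfrac34&\le w\le1 .
\end{align*}
Adjacent pieces have the same value and slope: $(f,f')=(\frac3{11},\frac43)$ at $y_1$, and $(f,f')=(\frac{76}{121},\frac34)$ at $y_2$. This gives (i).

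For (ii), consider $uf'-f+f^2$. It is zero on the first piece. On the second it equals $(w-\frac34)(17220w-8757)/(121w)^2\ge0$. On the third it equals $f^2-\frac14\ge0$.

For (iii), the same parametrization gives, for $Z\in[0,1]$,
$$A(Z):=\max_y\bigl(Zf(y)-cy\bigr)=\frac{(11\sqrt Z-6)_+^2+84(\sqrt Z-\frac34)_+^2}{121}.$$
This function is non-decreasing and $1$-Lipschitz, because $0\le f\le1$. We must show, for $0<u<1$, that
\begin{equation}\label{eq:one}
A(G(u))\le u\left(\frac{1-G(u)}{1-u}-c\right).
\end{equation}
We compare $G$ with the cubic $P(u)=(2+5u+u^3)/8$. With $P$ in place of $G$, the right side of~\eqref{eq:one} is $K(u)=u^2(1+u)/8$. Let $\epsilon(u)=(1-u)/2500$ for $u\ge\frac12$, and $\epsilon(u)=0$ otherwise. We prove
$$\text{(a)}\quad G\le P+(1-u)\epsilon,\qquad\qquad\text{(b)}\quad A(P)+\epsilon\le K .$$
These imply~\eqref{eq:one}. Its left side is then at most $A(P)+(1-u)\epsilon$, and its right side is at least $K-u\epsilon$.

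{\bf Proof of (a).} On $[y_2,1]$ we have $fP-uP'=(1-u)^3(2-3u)/32$. Solving the linear differential equation for $G-P$ gives
$$G(u)-P(u)=\int_u^1\frac{G(u)}{G(t)}\cdot\frac{(1-t)^3(3t-2)}{32t}\,dt\le\frac{(1-u)^2}{2592}.$$
Indeed, the integrand is positive only for $t>\frac23$, and there $(1-t)^2(3t-2)/t\le\frac{4}{243}\cdot\frac32=\frac2{81}$.

On $[0,y_2]$ we show $G\le P$. Integrating $f(t)/t$ gives
\begin{align*}
G(y_2)&=\left(\tfrac{61}{121}\right)^{1/4}e^{-45/121}=0.58092\ldots&&<P(y_2)=0.58109\ldots,\\
G(y_1)&=G(y_2)\left(\tfrac{18}{61}\right)^{189/4477}\left(\tfrac34\right)^{7396/4477}=0.34304\ldots&&<P(y_1)=0.34338\ldots.
\end{align*}
On $[y_1,y_2]$, the derivative of $\ln(G/P)$ has the sign of
$$N(u)=1134-14710u+50820u^2-39726u^3-19118u^4 .$$
At $0,y_1,y_2,1$ this polynomial has signs $+,-,+,-$. By Descartes' rule it has at most three positive roots, so exactly one lies in $(y_1,y_2)$. Thus $G/P$ first decreases and then increases on this interval, and stays below $1$.

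On $[0,y_1]$ we have $G(u)=G(y_1)(48+121u)/66\le0.24953+0.6291u$. Hence $P-G\ge0.00047-0.0041u+u^3/8$, whose minimum over $u\ge0$ exceeds $0.0001$.

{\bf Proof of (b).} Now let $w=\sqrt{P(u)}$. Suppose first that $w\le\frac34$. Then $u<\frac12$ and $\epsilon=0$. If $u\le\frac1{15}$, then $w<\frac6{11}$ and $A(P)=0$. Otherwise it suffices to show $(11w-6)^2\le121K$, that is,
$$1056\,w\ge530+605u-121u^2 .$$
With $d=u-\frac25$, the square of the left side minus the square of the right side is
$$22.1184-1115.136\,d+d^2\left(91142.04+262376.4\,d-14641\,d^2\right).$$
For $-\frac13\le d\le0$ the bracket is positive, so the whole expression is positive. For $0\le d\le\frac1{10}$ the bracket exceeds $91142$, and positivity follows from $1116^2<4\cdot22\cdot91142$.

Suppose next that $w\ge\frac34$. Then $x=1-u\le0.53$ and $P=1-x+\frac38x^2-\frac18x^3$. For $S=1-\frac x2+\frac{x^2}{16}-\frac{x^3}{32}$ we have
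$$0\le S^2-P=\tfrac9{256}x^4-\tfrac1{256}x^5+\tfrac1{1024}x^6\le\tfrac9{256}x^4 .$$
Dividing by $S+w\ge\frac32$ gives $w\ge S-\frac3{128}x^4$. Therefore
\begin{align*}
121\bigl(K-A(P)\bigr)&=258w-\left(258-129.375x+16.375x^2-10.5x^3\right)\\
&\ge x\left(0.375-0.25x+x^2(2.4375-6.046875x)\right).
\end{align*}
The term $x^2(2.4375-6.046875x)$ is at least $-0.147$ for $x\le\frac12$, and at least $-0.216$ for $x\le0.53$. So the bracket is at least $0.103>121/2500$ for $x\le\frac12$, and it is positive for $x\le0.53$. This proves (b).
\end{proof}

\subsection{Upper Bound Examples}

The first example shows that Theorem~\ref{thm:main} is within $0.019$ of the truth. It adds one value level to the instance of Ma and Sivan~\cite{MS19}.

\begin{example}\label{ex:iid}
There is an instance with iid bidders in which every eager auction earns less than $0.769\cdot\opt$.
\end{example}

\begin{proof}
Take $n\to\infty$ bidders with values in $\{0,\,1.27,\,2.6,\,n\}$, where
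$$\Pr[b_i=n]=\frac{1.4}{n^2},\qquad\Pr[b_i\ge2.6]=\frac{1.4}{n},\qquad\Pr[b_i\ge1.27]=\frac{3.8}{n}.$$
The positive ironed virtual values are $n$, $1.6+o(1)$ and $1.186/2.4+o(1)$. Hence
$$\opt\to1.4+1.6\left(1-e^{-1.4}\right)+\frac{1.186}{2.4}\left(e^{-1.4}-e^{-3.8}\right)>2.7162 .$$

We may assume that each reserve is $1.27$, $2.6$ or $n$. Let $L/1.4$ be the fraction of bidders with reserve at most $2.6$, and let $m/1.4$ be the fraction with reserve $1.27$. Uniformly over the reserves,
\begin{align*}
\Pr[\rev_E\ge n]&=(1.4-L)/n+O(n^{-2}),\\
\Pr[\rev_E\ge2.6]&=1-e^{-L}(1+m)+o(1),\\
\Pr[\rev_E\ge1.27]&=1-e^{-L-12m/7}+o(1).
\end{align*}
So the expected revenue is
$$4-L-e^{-L}\left[1.33(1+m)+1.27e^{-12m/7}\right]+o(1).$$
The bracket is convex in $m$. Its minimum is attained at $m=0.2874\ldots$ and exceeds $2.488$. Since $L+2.488e^{-L}\ge1+\ln2.488$, the revenue is at most $2.0886+o(1)$. Finally, $2.0886/2.7162<0.769$.
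\end{proof}

The second example is regular. Its virtual values form the tight instance for order selection with two-point distributions~\cite{ASZ20}.

\begin{example}\label{ex:reg}
For every $\epsilon>0$ there are two regular bidders for whom every eager auction earns at most $(\frac45+\epsilon)\opt$.
\end{example}

\begin{proof}
Let $R_1(q)=\min(Hq,\frac{1+q}2)$ and $R_2(q)=\min(q,1-q)$, with $H$ large. Bidder~1 has virtual value $H$ with probability $1/(2H-1)$, and $\frac12$ otherwise. Bidder~2 has virtual value $\pm1$ with equal probability. So $\opt\to\frac12+\frac34$ as $H\to\infty$.

We always have $b_1\ge1\ge b_2$. Suppose bidder~1 meets her reserve with probability $q$. When she does, the revenue is at most $v_1(q)$. When she does not, the expected revenue is at most $\max R_2=\frac12$. The total is at most $R_1(q)+\frac{1-q}2\le1$.
\end{proof}

\subsection{Regular Bidders}

For regular bidders the guarantee exceeds the upper bound of Example~\ref{ex:iid}.

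\begin{theorem}\label{thm:reg}
For independent regular bidders, some vector $\vc r$ has $\E[\rev_E(\vc b;\vc r)]\ge0.77\cdot\opt$.
\end{theorem}

Here we compare virtual values instead of payments. Let $\Phi$ be the left-continuous quantile function of $\max_i\phi_i(U_i)$, with $\Phi(0)=0$. Almost surely $\phi_i(U_i)=\Phi(T_i)$ whenever $T_i>0$. Let $\mu$ be the measure on $[0,1)$ with $\mu([0,u))=\Phi(u)$. Then
$$\opt=\int(1-t)\,d\mu(t).$$

Revenue is lost when a bidder of low rank outbids a bidder of high rank. For $t<x<1$, define
$$a_j(x,t)=\Pr\bigl[0<T_j\le t\text{ and }b_j\ge\Phi(x)\bigr].$$
The next lemma bounds these probabilities by the bidder's own high virtual values.

\begin{lemma}\label{lem:budget}
If bidder $j$ is regular, then for every $x\in(0,1)$,
$$\int_{[0,x)}a_j(x,t)\,d\mu(t)\le\int_{[x,1)}\bigl(1-F_j(t)\bigr)\,d\mu(t).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
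Use the reserves induced by $G(u)=\max(u,\;0.23+0.29u)$, which has its kink at $z=23/71$. Run the eager auction among the passing bidders only, breaking ties by index. This can only lower the revenue. Let $W$ be the rank of the winner and $Y$ the highest passing rank. Both are $0$ if nobody passes.

Fix the cutoffs and the quantiles of all bidders but $i$. Up to a null set, $i$ wins when $U_i$ is below some $\theta$. She then pays $v_i(\theta)$, because regularity makes $v_i$ continuous on $(0,1]$. Her expected payment is $R_i(\theta)=\int_0^\theta\phi_i$. So the expected revenue is $\E[\Phi(W)]$, and by~\eqref{eq:pass},
\begin{equation}\label{eq:loss}
\opt-\E[\Phi(W)]=\int\Bigl(G(t)-t+\Pr[W\le t<Y]\Bigr)\,d\mu(t).
\end{equation}

{\bf Blocking.} Bidder $i$ has the highest passing rank, equal to $x$, with density $\pi_i(x)G'(x)$. Condition on this event and fix $t<x$. The other bidders remain independent. Each $j$ is conditioned on not passing with rank above $x$, an event of probability $G_j(x)$.

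By regularity, $b_i\ge\Phi(x)$. So $W\le t$ requires a \emph{blocker}: a passing bidder $j\ne i$ with $T_j\le t$ and $b_j\ge\Phi(x)$. Let $h_i(x,t)$ be the conditional probability that a blocker exists.

For $x\le0.6$ we ignore the bids. Bidder $j$ blocks with probability at most $(G_j(t)-G_j(0))/G_j(x)\le1-G_j(0)/G_j(t)$. Hence
\begin{equation}\label{eq:h1}
h_i(x,t)\le1-\frac{0.23}{G(t)}.
\end{equation}

For $x>0.6$ we have $G_j(x)=F_j(x)$. By the same argument, a blocker of rank at least $z$ exists with probability at most $(1-z/t)_+$. By~\eqref{eq:s}, a bidder of rank below $z$ passes with probability at most $0.29$. Let
$$\omega(x)=\begin{cases}0&x\le0.6,\\ 0.29&0.6<x\le0.84,\\ 1&x>0.84,\end{cases}\qquad\qquad\Omega(t)=\int_0^t\omega .$$
For blockers of rank at least $z$, average the bound $(1-z/t)_+$ and the union bound, with weights $1-\omega(x)$ and $\omega(x)$. For the other blockers, use the union bound and $0.29\le\omega(x)$. This gives
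\begin{equation}\label{eq:h2}
h_i(x,t)\le\bigl(1-\omega(x)\bigr)\Bigl(1-\frac zt\Bigr)_++\omega(x)\sum_{j\ne i}\frac{a_j(x,t)}{F_j(x)} .
\end{equation}

{\bf Charging the blockers.} Let $H_j(x)=x/F_j(x)$, so that $dH_j=\sum_{i\ne j}\pi_i(x)\,dx/F_j(x)$. Note that $G'=1$ wherever $\omega>0$. By Lemma~\ref{lem:budget} and Tonelli's theorem, the last term of~\eqref{eq:h2} contributes to~\eqref{eq:loss} at most
$$\int\sum_j\bigl(1-F_j(t)\bigr)\int_0^t\omega(x)\,dH_j(x)\,d\mu(t).$$
For $x\le t$ we have $x\le H_j(x)F_j(t)\le t$. Since $\omega$ is non-decreasing,
$$\int_0^t\omega(x)\,dH_j(x)\le\int_0^t\omega\bigl(H_j(x)F_j(t)\bigr)\,dH_j(x)\le\frac{\Omega(t)}{F_j(t)}.$$
Also $\sum_j(1/F_j(t)-1)\le\prod_j1/F_j(t)-1=(1-t)/t$. Together with~\eqref{eq:h1} and~\eqref{eq:h2}, this bounds the loss~\eqref{eq:loss} by $\int\Lambda\,d\mu$, where
\begin{align*}
\Lambda(t)={}&G(t)-t+\bigl(0.6-G(t)\bigr)_+\Bigl(1-\frac{0.23}{G(t)}\Bigr)\\
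&+0.71\bigl(0.84-\max(t,0.6)\bigr)_+\Bigl(1-\frac zt\Bigr)_++\frac{1-t}{t}\,\Omega(t).
\end{align*}
The last two terms are read as zero at $t=0$.

{\bf Checking each level.} We claim that $\Lambda(t)\le0.23(1-t)$.
\begin{itemize}
\item For $t\le z$, we have $\Lambda(t)=0.23-t+0.174\,t/G(t)$, and $0.174/0.23<0.77$.
\item For $z\le t\le0.6$,
$$t\bigl(\Lambda(t)-0.23(1-t)\bigr)=-0.77t^2+0.7704t-0.1932,$$
which has negative discriminant.
\item For $0.6\le t\le0.84$, the same expression equals $-0.77t^2+1.0604t-0.3672$, which also has negative discriminant.
\item For $t\ge0.84$, only the last term of $\Lambda$ remains, and $\Omega(t)/t\le\Omega(1)=0.2296$.
\end{itemize}
Hence the loss is at most $0.23\cdot\opt$, and some realization of the reserves earns at least $0.77\cdot\opt$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Let $B$ be the event that $T_j>0$ and $b_j\ge\Phi(x)$. Up to a null set, $B=\{U_j<Q\}$ for some $Q$, and we may assume $Q>0$. By left-continuity $v_j(Q)\ge\Phi(x)$, so
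$$\E\bigl[(\Phi(T_j)-\Phi(x))\,\vc 1_B\bigr]=R_j(Q)-Q\,\Phi(x)\ge0 .$$
Therefore $\E[(\Phi(x)-\Phi(T_j))_+\vc 1_B]\le\E[(\Phi(T_j)-\Phi(x))_+]$. These are the two sides of the claimed inequality.
\end{proof}

\section{Conclusion}

Competition among the bidders who meet their reserves has value even in the worst case. With it, a second price auction guarantees three quarters of the optimal revenue, which no sequential posted pricing can do. Regularity raises the guarantee strictly further.

The exact constants remain open: we have shown $0.75\le\rho<0.769$ and $0.77\le\rho_{\rm reg}\le0.8$. Our cutoffs are independent, and depend only on the order of the virtual values. Correlating them, or using the order of the bids as well, may narrow both intervals. We conjecture that Example~\ref{ex:reg} is the worst regular instance, so that $\rho_{\rm reg}=4/5$.

\end{document}
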